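# A Dichotomy for Fractional Stability Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

"Pure-Circuit captures the essence of PPAD-hardness: it consists of the minimal set of ingredients that are needed for a problem to be PPAD-hard." –Deligkas, Fearnley, Hollender and Melissourgos [10]

Fractional stability problems have usually been proved **PPAD**-complete one at a time. We classify them by their local rules. Let Γ be *any* finite set of continuous functions, and consider systems in which each variable must equal a function from Γ of some other variables, truncated to the variable's own bounds. We prove that either an ε-stable point can be found in quadratic time for every fixed ε, or finding one is **PPAD**-complete for some fixed ε. One algorithm handles all the easy cases. If it fails on even one instance, then Γ simulates Pure-Circuit.

For Lipschitz rules with adjustable offsets and scales we make the boundary explicit, even when values cannot be copied. There is a fully polynomial-time approximation scheme (FPTAS) if the rules are all monotone, all unary, or all nonexpansive in a common $\ell_p$, where $p=0$ or $1\le p\le\infty$. Every other case is **PPAD**-complete at constant accuracy. A dichotomy for fractional stable matching follows.

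## 1 Introduction

In a stable state, every participant responds correctly to what its neighbors do. When responses are fractional and continuous, Brouwer's theorem guarantees such a state. Kintali, Poplawski, Rajaraman, Sundaram and Teng [18] showed that finding one is **PPAD**-complete in routing, hypergraph matching, cooperative games and several other settings. Their hardness results all descend from preference games. With strict preferences, a player who prefers $j$ and $k$ to itself keeps the weight
$$x_i=\max(0,\,1-x_j-x_k).$$
This one rule already causes hardness. We ask which rules do, and whether all the others admit an algorithm.

**Systems of arbitrary rules.** The boundary is delicate. The rules $\min$, $\max$, $1-x$ and $2x-\frac12$ can combine, negate and amplify values, and yet their systems are easy. Adding the rule $2x-\frac13$ makes them hard. An arbitrary continuous rule can also be monotone in one region, contracting in a second and chaotic in a third, so problems of intermediate complexity might be expected. We show that there are none.

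**Networks and matching markets.** In matching and flow problems a value cannot be copied, since a rejected applicant moves on to only one other firm. The appropriate model is a network in which each output feeds at most one input. This restriction creates further easy cases.

### 1.1 Our Contributions

Our main result is Theorem 3.1. For every finite set of continuous gates, approximate stability is either solvable in time $O_\varepsilon(n^2)$ for every ε or **PPAD**-complete for some ε. It assumes no smoothness and no arithmetic, only lower and upper bounds on variables. It is thus a counterpart for Brouwer fixed points of the dichotomy for conservative constraint satisfaction [3]. It also makes the opening quotation precise: unless **PPAD** is in **FP**, every gate set that is hard at constant accuracy has a direct gadget reduction from Pure-Circuit.

Theorem 5.1 is the explicit classification for networks with offsets. Theorem 6.1 applies it to markets that contain ordinary firms with rankings and quotas. Exactly two maximal classes of additional firms keep such markets tractable: firms with substitutable preferences, and firms whose rejections are $\ell_1$-nonexpansive.

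The main technical step extracts a reduction from a failed run of the algorithm. The intervals on which the algorithm stalls carry an algebra with a maximal proper invariant relation. That relation either lets the algorithm continue or produces the gadgets.

We do not determine the best ε in the hard cases or the complexity of exact solutions in the easy cases. Whether Theorem 3.1 holds without adjustable bounds on the variables is open.

### 1.2 Related Work

Circuits with cycles underlie the hardness of Nash equilibria [9, 6]. Rubinstein [24] proved them hard at constant accuracy, and Filos-Ratsikas et al. [15] reduced the set of gates needed. Deligkas et al. [10] introduced Pure-Circuit, from which we reduce. Recent work gives the exact threshold for the standard gates [17] and hardness for integral consequences of Scarf's lemma [8]. Each of these results treats particular gates or problems. Chen, Paparas and Yannakakis [7] gave a general sufficient condition for hardness of market equilibria. We know of no earlier classification of all continuous gate sets.

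Our model is the dichotomy theory of constraint satisfaction [25, 3, 4, 26]. The idea that a maximal invariant relation yields a center or a congruence comes from Rosenberg's completeness theorem for finite sets [23]. Shrinking domains along such structures is a theme of Zhuk's algorithm [26].

Networks without copying, and their connection with stable matching, are due to Mayr and Subramanian [20] and Feder [14]. Our algorithm for $p=0$ adapts Feder's convergence argument. The role of the $\ell_p$ norms parallels the theorems of Krivine [19] and of Aubrun and Nechita [1]. Lemma 5.3 is an elementary positivity statement of the kind studied in [12].

## 2 The Class PPAD

**PPAD** consists of the search problems that reduce in polynomial time to END OF THE LINE [22]. We write $\le_P$ for such reductions. Finding an approximate fixed point of an efficiently computable Lipschitz self-map of a cube is in **PPAD** [22, 13]. This gives all our membership claims. For merely continuous gates and fixed ε, first replace the gates by rational piecewise linear approximations.

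> PURE-CIRCUIT: Given variables and gates, with each variable the output of exactly one gate and an input of exactly one gate, assign values in $\{0,1,\bot\}$ as follows. A NAND gate outputs 1 if either input is 0, and outputs 0 if both are 1. A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$, and both equal the input if the input is in $\{0,1\}$.

**Theorem 2.1** ([10]; stated in this form in [11]). PURE-CIRCUIT *is* **PPAD**-*complete.*

A *Boolean pair* consists of continuous maps $P=(P_1,P_2):[0,1]\to[0,1]^2$ and $N:[0,1]^2\to[0,1]$ such that, for some $a<s<t<b$ in $[0,1]$:

* $P(x)=(a,a)$ for $x\le s$ and $P(x)=(b,b)$ for $x\ge t$;
* for every $x$, at least one of $P_1(x),P_2(x)$ is in $\{a,b\}$;
* $N(x,y)=b$ if $\min(x,y)\le s$, and $N(x,y)=a$ if $\min(x,y)\ge t$.

## 3 Stability Systems

A *gate* is a continuous function $g:[0,1]^k\to\mathbb R$ with $k\geq1$. All gate sets are finite and contain the identity. For a closed interval $I$, let $[y]_I$ be the point of $I$ nearest to $y$. We call this operation *clipping*. Intervals may be single points.

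> ε-STABLE(Γ): Given $n$ variables, each variable $v$ with a gate $g_v\in\Gamma$, input variables $u_1,\dots,u_k$ (not necessarily distinct), and a rational interval $I_v\subseteq[0,1]$. Find $x\in[0,1]^n$ such that for every $v$,
> $$\big|x_v-[g_v(x_{u_1},\dots,x_{u_k})]_{I_v}\big|\le\varepsilon .$$

A *formula* is a composition of maps $[g(\cdot)]_I$, where $g\in\Gamma$ and $I\subseteq[0,1]$ has real endpoints. Variables may be repeated. In particular, constants and clippings are formulas. We call Γ *expressive* if there is a Boolean pair in which $P_1,P_2,N$ are formulas.

**Theorem 3.1** (Dichotomy). *Let Γ be any finite set of continuous gates.*

1. *If Γ is expressive, then* ε-STABLE(Γ) *is* **PPAD**-*complete for some $\varepsilon>0$.*
2. *Otherwise, for every $\varepsilon>0$, Algorithm 1 solves* ε-STABLE(Γ) *in $O_{\Gamma,\varepsilon}(n^2)$ steps after rounding the input.*

Consider the example from the introduction. In a one-variable formula over $\min$, $\max$, $1-x$ and $2x-\frac12$, every nonconstant linear piece lies on a line through $(\frac12,\frac12)$. In a Boolean pair, each $P_j$ has slope greater than 1 just after its last fixed point in $(s,t)$. That fixed point would be $\frac12$ for both $j$, which is not allowed. So this set is easy. If $2x-\frac13$ is added, iterating the two clipped doubling maps gives $P_1$ and $P_2$, and we can take $N=1-P_1\circ\min$.

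### 3.1 PPAD Hardness

**Theorem 3.2.** *If Γ is expressive, then* PURE-CIRCUIT $\le_P$ ε-STABLE(Γ) *for some $\varepsilon>0$.*

*Proof.* Decreasing $s$ and increasing $t$ slightly, assume that they are rational. Write $P$ and $N$ as acyclic systems, which we call gadgets. By uniform continuity and induction along a gadget, we can choose rational bounds and $\varepsilon>0$ with the following property. Whenever the equations of a gadget hold within ε, its outputs are within $\min(s-a,b-t)$ of the value of $P$ or $N$ at its inputs.

Replace each PURIFY and NAND gate by its gadget. Read a value as 0 if it is at most $s$, as 1 if it is at least $t$, and as ⊥ otherwise. The definition of a Boolean pair shows that every gate is satisfied. □

**Remark.** The gadgets have constant size, and a violated equation spoils only one of them. The PCP conjecture for **PPAD** [2], proved in the preprint [21], is equivalent to hardness of PURE-CIRCUIT when a small constant fraction of the gates may fail [11]. Given that result, the hard cases of Theorems 3.1 and 5.1 remain hard when a small constant fraction of the equations may fail. Nothing else in this paper uses [21].

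### 3.2 The Algorithm

Take ε rational and put $\eta=\varepsilon/5$. Choose a uniform grid on $[0,1]$ of step $h\le\eta$, so fine that moving all inputs of a gate by at most $h$ moves its value by at most η. Round the endpoints of each $I_v$ to the grid, and let $f_v$ be $g_v$ clipped to the rounded interval. Only finitely many functions $f$ arise in this way. For each, fix a rational table $\tilde f$ that is within η of $f$ at all grid points. These tables depend only on Γ and ε, and they can be computed if the gates are computable.

A *label* is an interval with endpoints on the grid. The algorithm keeps a label $J_v$ for each variable. The *rule* of $v$ is the tuple
$$r=(f_v;\,J_{u_1},\dots,J_{u_k};\,J_v).$$
A rule $(f;J_1,\dots,J_k;J)$ is *valid* if $\tilde f(x)$ is within $3\eta$ of $J$ for every grid point $x$ of $\prod_iJ_i$. Shrinking the input labels preserves validity. The number of possible rules is independent of $n$.

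---

**Algorithm 1.** Set every label to $[0,1]$. Apply the following moves for as long as one is available.

1. **Trim.** Strictly shrink one label, keeping the rule of its variable valid.
2. **Relabel.** Choose a map κ on labels with $\kappa(J)\subseteq J$. Replace every $J_v$ by $\kappa(J_v)$, provided that all rules stay valid and some label changes.
3. **Cycle.** Choose an input position for each possible rule, and let each variable point to its input in that position. Take a cycle of pointers and strictly shrink all its labels. The rule of each variable on the cycle must be valid after updating its output label and the label in its chosen position.

If all labels are now points, output them. Otherwise report failure.

---

All rules are valid throughout, and there are at most $n/h$ moves. There are constantly many maps κ and choices of positions. The cycles of a pointer graph are disjoint, and dynamic programming finds suitable labels on a cycle in linear time. So each move takes $O_{\Gamma,\varepsilon}(n)$ steps to find.

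If the algorithm outputs $x$, each equation holds within $3\eta+\eta+h\le\varepsilon$. It remains to show that failure implies that Γ is expressive.

The next lemma lets us ignore the grid. For a nonempty closed interval $Z\subseteq[0,1]$, let $\rho(Z)$ be the convex hull of its grid points. If it has none, let $\rho(Z)$ be the grid point just to its left. If $Z$ is contained, or properly contained, in a label, then so is $\rho(Z)$. The *operation* of a rule $r=(f;J_1,\dots,J_k;J)$ is
$$\varphi_r:\textstyle\prod_iJ_i\to J,\qquad \varphi_r(x)=[f(x)]_J .$$

**Lemma 3.3.** *Let $r$ be valid. Suppose $\varphi_r(\prod_iZ_i)\subseteq Z$ for nonempty closed intervals $Z_i\subseteq J_i$ and $Z\subseteq J$. Then $(f;\rho(Z_1),\dots,\rho(Z_k);\rho(Z))$ is valid.*

*Proof.* Let $x$ be a grid point of $\prod_i\rho(Z_i)$. Choose $x'\in\prod_iZ_i$ with $\|x-x'\|_\infty\le h$, so that $|\tilde f(x)-f(x')|\le2\eta$. If $f(x')\in J$, then $f(x')\in Z$, and $\tilde f(x)$ is within $2\eta+h$ of $\rho(Z)$.

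Otherwise, say $f(x')>e=\max J$. Then $e\in Z$, and so $e\in\rho(Z)$. We have $\tilde f(x)\ge e-2\eta$, and validity of $r$ gives $\tilde f(x)\le e+3\eta$. The case $f(x')<\min J$ is symmetric. □

## 4 From Failure to Hardness

This section proves the following theorem, which completes the proof of Theorem 3.1.

**Theorem 4.1.** *If Algorithm 1 fails on some instance for some ε, then Γ is expressive.*

### 4.1 Corners

A *corner* of a real function $f$ on a box is a nondegenerate two-dimensional axis-parallel rectangle on which $f$ or $-f$ attains its maximum only at one vertex, the *apex*. Every smaller rectangle with the same apex is also a corner. Corners will supply our NAND gates.

**Lemma 4.2.** *A continuous function on a box that depends on at least two variables has a corner.*

*Proof.* We first find two intersecting axis-parallel lines on which $f$ is nonconstant. Take one line on which it is nonconstant. If $f$ is constant on all the other axis-parallel lines meeting it, then shifting the line along another axis preserves its values. So if no such intersecting pair exists, repeated shifts show that $f$ depends on one variable only.

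Restrict to the plane of the two lines. After translating, reflecting and subtracting a constant, $f(0,0)=0$ and $f$ is nonconstant on both positive half-axes.

Suppose there is no corner. Then the following holds.

(∗) *On every rectangle, each of $f$, $-f$ and $|f|$ attains its maximum on the union of any two given adjacent sides.*

For $\pm f$, take a maximizer nearest to the common vertex of the two sides. If it lay on neither side, it would span a corner with that vertex. The claim for $|f|$ follows.

Choose a value $\tau>0$ that $|f|$ attains on both positive half-axes, and let $(x_1,0)$ and $(0,y_1)$ be the first points where it does. By (∗), $|f|<\tau$ on $[0,x_1)\times[0,y_1)$. For $0<y<y_1$, apply (∗) to the left and top sides of $[0,x_1]\times[0,y]$. This rectangle contains $(x_1,0)$, so $|f(x_1,y)|\ge\tau$.

By symmetry and continuity, $|f|\ge\tau$ on the right and top sides of $[0,x_1]\times[0,y_1]$. Their union is connected, so $f$ has constant sign on it. Since $f(0,0)=0$, this contradicts (∗) for $f$ or for $-f$. □

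### 4.2 Invariant Relations

Fix the final labels of a failed run. Call the labels that occur *sorts*, and consider only the rules that occur. Some sort is not a point, and every sort is the output label of a rule.

Consider a rule $(f;J_1,\dots,J_k;J)$ in which $J$ is not a point. If $f\le\max J$ on $\prod_iJ_i$, a Trim move could remove the top grid cell of $J$. So $f$ takes a value above $\max J$, and likewise one below $\min J$. This gives:

(†) *Each operation $\varphi_r$ is onto its output sort, and takes each endpoint of that sort on a nonempty relatively open subset of its domain.*

An *invariant* is a family $R$ of reflexive relations $R_J\subseteq J\times J$, one for each sort, with two closure properties:

* if $(x_i,y_i)\in R_{J_i}$ for all inputs of a rule $r$ with output sort $J$, then $(\varphi_r(x),\varphi_r(y))\in R_J$;
* if $(x,y)\in R_J$ and $K\subseteq J$ is a closed interval, then $([x]_K,[y]_K)\in R_J$.

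Converses, compositions, topological closures and unions of chains of invariants are invariants, where all these operations are taken sort by sort. An invariant is *full* if $R_J=J\times J$ for every $J$. By clipping, it is full as soon as each $R_J$ contains $(\min J,\max J)$ and $(\max J,\min J)$.

**Lemma 4.3.** *An invariant whose closure is full is itself full. There is a maximal element among the closed invariants that are not full.*

*Proof.* Suppose each $R_J$ is dense in $J\times J$. Take a rule with output sort $J$. By density, we can choose $x$ and $y$ in the two open sets given by (†), in either order, with $(x_i,y_i)\in R_{J_i}$ for all $i$. So $R_J$ contains both pairs of opposite endpoints.

Equality is a closed invariant that is not full. Fullness is witnessed by finitely many pairs, so the union of a chain of non-full invariants is not full. By the first claim, neither is its closure. Zorn's lemma applies. □

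Fix such a maximal invariant $M$.

**Lemma 4.4.** *Each $M_J$ is an equivalence relation whose classes are closed intervals.*

*Proof.* Define
$$M'_J=\{(y,z):\ (c,y),(c,z)\in M_J\text{ for some }c\}.$$
This is an invariant, it is closed by compactness, and it contains $M$. By maximality, it equals $M$ or is full.

Suppose it is full. Define the *center* of a sort by
$$Z_J=\{c\in J:\ (c,y)\in M_J\text{ for all }y\in J\}.$$
Some $c$ is related to both endpoints of $J$, and hence by clipping to all of $J$. So $Z_J$ is nonempty, and it is closed. It is also an interval. Indeed, let $c_1<c<c_2$ with $c_1,c_2\in Z_J$. We obtain $(c,y)$ by clipping $(c_1,y)$ when $y\ge c$, and by clipping $(c_2,y)$ when $y\le c$.

Every operation maps centers into the center. To see this, let $c_i\in Z_{J_i}$ and $y\in J$. By (†), $y=\varphi_r(y_1,\dots,y_k)$ for some inputs $y_i$. Each $(c_i,y_i)$ is in $M$, so $(\varphi_r(c),y)$ is in $M$.

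Since $M$ is not full, some $Z_J$ differs from $J$. By Lemma 3.3, $\kappa(J)=\rho(Z_J)$ gives a Relabel move. This is a contradiction.

So $M'=M$. Then $M$ is symmetric, and $M\circ M=M'=M$. Its classes are closed because $M$ is closed, and they are intervals by clipping. □

Write $\sim$ for $M$, and call a sort *live* if it has more than one class. Some sort is live. The quotient of an interval by a closed equivalence relation with connected classes is an arc or a point. So each sort has a continuous nondecreasing function $\pi_J:J\to\mathbb R$ whose level sets are the classes.

The *core* of a live sort is the interval from the top of its lowest class to the bottom of its highest class. For any other sort, choose one point as its core. In both cases the core meets every class.

**Lemma 4.5** (Switches). *Let $x<y$ be inequivalent points of a sort, and let $u,v$ lie in the core of any sort $J$. There is a one-variable formula that equals $u$ on $[0,x]$, equals $v$ on $[y,1]$, and always lies between $u$ and $v$.*

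*Proof.* We may assume $u\ne v$. Consider the formulas $q$ built from constants, the operations $\varphi_r$ and clippings within sorts, in one variable of the sort of $x$ and $y$, with all compositions respecting sorts. The pairs $(q(x),q(y))$ form an invariant $R$ containing $(x,y)$.

The invariant $M\circ R\circ M$ strictly contains $M$. Its closure is therefore full, and by Lemma 4.3 so is the invariant itself. If $u<v$, this gives a formula $q$ with $q(x)\sim\min J$ and $q(y)\sim\max J$. Then $q(x)\le u$ and $q(y)\ge v$, and
$$z\mapsto\big[q([z]_{[x,y]})\big]_{[u,v]}$$
is the required formula. If $u>v$, exchange the endpoints of $J$. □

### 4.3 The Gadgets

**Lemma 4.6.** *For some rule $r$, with output sort $J$, the function $\pi_J\circ\varphi_r$ depends on at least two variables.*

*Proof.* Suppose not. By invariance, $\pi_J\circ\varphi_r$ depends only on the classes of its inputs. If $J$ is live, this function is nonconstant by (†). It then depends on exactly one input position, and the sort in that position is live.

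Choose these positions as pointers. Variables with live labels point to variables with live labels, so some of them form a cycle. For each variable $v$ on the cycle, fix the arguments of its operation in all other positions arbitrarily. Composing around the cycle gives a continuous self-map of an interval, which has a fixed point. We obtain points $c_v\in J_v$ such that, if $v$ points to $u$, the restricted operation of $v$ sends $c_u$ to $c_v$.

Let $Z_v\subsetneq J_v$ be the class of $c_v$. The operation of $v$ takes its value in $Z_v$ whenever its chosen argument is in $Z_u$, whatever the other arguments are. By Lemma 3.3, the labels $\rho(Z_v)$ give a Cycle move. This is a contradiction. □

*Proof of Theorem 4.1.* Take a live sort with core $[a,b]$, and choose $s,m,t$ so that $a<s<m<t<b$ are pairwise inequivalent.

**PURIFY.** Let $P_1$ switch from $a$ to $b$ across $[s,m]$, and let $P_2$ do so across $[m,t]$. Every input is at least $m$ or at most $m$, so one of the two outputs is in $\{a,b\}$.

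**NAND.** Take $r$ from Lemma 4.6. Cores meet all classes, so $\pi_J\circ\varphi_r$ depends on two variables even on the product of the cores of its input sorts. Lemma 4.2 gives a corner there. Fix the other arguments to their values on this corner. Let $(\alpha_1,\alpha_2)$ be its apex and $(\beta_1,\beta_2)$ the opposite vertex. Assume that the apex is a maximum; the other case is symmetric.

Pass the $i$th input through a switch that equals $\beta_i$ on $[0,s]$ and $\alpha_i$ on $[t,1]$, and apply $\varphi_r$. If both inputs are at least $t$, the result is the value $y$ of $\varphi_r$ at the apex. If either is at most $s$, the result is at most the maximum $x$ of $\varphi_r$ on the two sides that avoid the apex. By compactness, $\pi_J(x)<\pi_J(y)$. A last switch, equal to $b$ on $[0,x]$ and $a$ on $[y,1]$, completes the formula $N$. □

## 5 Networks Without Copying

In this section a gate is a Lipschitz map $g:[0,1]^k\to\mathbb R^l$ that can be evaluated in time polynomial in the input length and the number of bits requested.

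A *network* consists of nodes and wires. A node has a gate $g$ and a rational *size* $c\in(0,1]$. It computes $c\,g(x/c)$, where the coordinates of $x/c$ are first clipped to $[0,1]$. Each input port is the head of exactly one wire, and each output port is the tail of at most one wire. A wire may lack a head or a tail.

A wire $e$ has a rational *offset* $d_e$ and a rational interval $I_e\subseteq[0,1]$. Given values $x$ on the $n$ wires, let $y_e(x)$ be the output at the tail of $e$, or 0 if there is no tail. Put $F_e(x)=[y_e(x)+d_e]_{I_e}$.

> ε-NETWORK(Γ): Given a network over Γ, find $x\in[0,1]^n$ with $\|x-F(x)\|_\infty\le\varepsilon$.

A map is *monotone* if it preserves the coordinatewise order, and *unary* if each output depends on at most one input. It is *$\ell_p$-nonexpansive* if $\|g(x)-g(y)\|_p\le\|x-y\|_p$ for all $x,y$. Here $\|\cdot\|_0$ counts nonzero coordinates. We say that Γ *splits locally* if, for every $\sigma>0$, changing one input of some gate by at most σ can change two of its outputs.

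**Theorem 5.1.** ε-NETWORK(Γ) *has an FPTAS in each of the following cases:*

1. *all gates are monotone;*
2. *all gates are unary;*
3. *for some $p\in\{0\}\cup[1,\infty]$, all gates are $\ell_p$-nonexpansive.*

*Otherwise it is* **PPAD**-*complete for some $\varepsilon>0$. If Γ also splits locally, nodes of size 1 suffice for hardness.*

Every $p\ge1$ is needed, since the gates $1-x$, $2^{-1/p}(x,x)$ and $2^{1/p-1}(x+y)$ together satisfy no other case. The copying gate $(x,x)$ splits locally and is nonexpansive only for $p=\infty$. So with copying and offsets, the easy gate sets are the monotone, the unary and the $\ell_\infty$-nonexpansive ones.

### 5.1 The Easy Cases

Each of the three properties passes from the gates to $F$, because no wire or output is used twice. It therefore suffices to prove the following.

**Lemma 5.2.** *Let $F:[0,1]^n\to[0,1]^n$ be efficiently computable and $L$-Lipschitz in $\ell_\infty$, with $L\ge1$. If $F$ is monotone, unary or $\ell_p$-nonexpansive, then an ε-approximate fixed point can be found in time polynomial in the description of $F$, $\log L$ and $1/\varepsilon$.*

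*Proof.* **Monotone.** Start at $x=0$. Estimate $F(x)-x$ within $\varepsilon/4$, and raise by $\varepsilon/2$ a coordinate whose estimate is at least $3\varepsilon/4$. This preserves $x\le F(x)$ and ends at a solution within $2n/\varepsilon$ steps.

**Unary.** Each coordinate depends on at most one coordinate. On each dependency cycle, use bisection to find an approximate fixed point of the composition around the cycle, which is $L^n$-Lipschitz. Evaluate the remaining coordinates in order.

**The case $p\ge1$.** The map $G=(1-\varepsilon/4)F$ is an $\ell_p$-contraction, with fixed point $x^*$. Iterate it inside the cube, with $\ell_1$ error at most $\varepsilon^2/32$ per step. After $\lceil(4/\varepsilon)\ln(8n/\varepsilon)\rceil$ steps we have $\|x-x^*\|_p\le\varepsilon/4$. Hence $\|F(x)-x\|_\infty\le3\varepsilon/4$.

**The case $p=0$.** Fix the first $k$ coordinates to $u\in[0,1]^k$. Write $F(u,z)=(O(z),T(z))$, where $O$ gives the first $k$ outputs. Let $z^*$ be a fixed point of $T$, and let $z^{j+1}=T(z^j)$ from any starting point. Then
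$$\|O(z^j)-O(z^*)\|_0+\|z^{j+1}-z^*\|_0\le\|z^j-z^*\|_0 .$$
So $O(z^j)\ne O(z^*)$ for at most $n$ indices $j$. Thus $O(z^*)$ is the coordinatewise median of $O(z^0),\dots,O(z^{2n})$, regardless of the choices of $z^*$ and $z^0$. Call it $\Phi^k(u)$. The median formula shows that $\Phi^k$ is efficiently computable and Λ-Lipschitz, where $\Lambda=(2n+1)L^{2n+1}$. Also $\Phi^n=F$.

Suppose $|\Phi^{k+1}_{k+1}(u,w)-w|\le\eta$. Let $z'$ be a fixed point of the last $n-k-1$ coordinates given $(u,w)$, and start the iteration for $u$ at $z^0=(w,z')$. Its first step has length at most η, so $O(z^0),\dots,O(z^{2n})$ are all within $\Lambda\eta$ of $O(z^0)$. Hence $\Phi^k(u)$ is within $\Lambda\eta$ of the first $k$ coordinates of $\Phi^{k+1}(u,w)$.

Now choose $x_1,\dots,x_n$ in turn, by bisection, so that $|\Phi^k_k(x_1,\dots,x_k)-x_k|\le\eta$. Then $\|F(x)-x\|_\infty\le(1+n\Lambda)\eta$. Making this at most ε takes polynomially many bits of precision. □

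### 5.2 Building an Amplifier

A gate may expand distances only when many inputs move together, and in different proportions for different $p$. The next lemma lets us combine such gates.

**Lemma 5.3.** *Let $h_0,\dots,h_r$ be nonzero integer Laurent polynomials. Suppose that at every $t>0$ one of them is positive, that one has a positive lowest coefficient, and that one has a positive highest coefficient. Then there are nonzero Laurent polynomials $q_i$ with nonnegative integer coefficients such that $\sum_iq_ih_i$ has nonnegative coefficients.*

*Proof.* Multiplying by powers of $t$ and $1+t$, assume that the $h_i$ are polynomials of a common degree $d$ with nonzero constant terms. Put $H_i(z)=(1-z)^dh_i(z/(1-z))$. The hypotheses say that $\max_iH_i>0$ on all of $[0,1]$. Approximating the functions $\max(H_i,0)$, we obtain rational polynomials $Q_i$ such that each $Q_i$ and $\sum_iQ_iH_i$ are positive on $[0,1]$.

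By the Bernstein–Pólya theorem, if a polynomial $Q$ is positive on $[0,1]$, then $(1+t)^mQ(t/(1+t))$ has positive coefficients for all large $m$. Take $q_i=(1+t)^mQ_i(t/(1+t))$. Then
$$\sum_iq_ih_i=(1+t)^{m+d}\Big(\sum_iQ_iH_i\Big)\big(t/(1+t)\big).$$
Take $m$ large and clear denominators. □

A *circuit* is an acyclic network with real offsets and intervals. Some tailless wires are inputs and receive an external real number $y_e$. Some headless wires are outputs. Circuits can be joined through identity nodes.

For vectors $u,v$, write $u\rightsquigarrow v$ if some circuit Ψ with nodes of size 1 has $\Psi(x+u)-\Psi(x)=v$ for some $x$. Offsets let us move $x$ anywhere, so this relation is transitive. We can place circuits side by side, discard outputs, and replace inputs with $u_i=0$ by constants. Exchanging the two evaluations gives $-u\rightsquigarrow-v$. A single wire gives $(\alpha)\rightsquigarrow(\beta)$ whenever β lies between 0 and α and $|\beta|\le1$. We call this *shrinking*.

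Write $u\Rightarrow v$ if $\delta u\rightsquigarrow\delta v$ for all sufficiently small $\delta>0$. This relation is preserved when both sides are multiplied by a real number. By a *Jacobian* we mean the derivative of a gate at an interior point where it exists. For each Jacobian $A$, one node followed by shrinking gives
$$z\Rightarrow\theta Az\qquad(0\le\theta<1).\tag{1}$$

**Lemma 5.4.** *Suppose that some gate is not monotone, and that for every $p\in[1,\infty]$ some gate is not $\ell_p$-nonexpansive. Then $(1)\Rightarrow(c)$ for every real $c$.*

*Proof.* A Lipschitz map is differentiable almost everywhere. It is monotone if all its Jacobians are nonnegative, and it is $\ell_p$-nonexpansive if they all have $\ell_p$ operator norm at most 1. So some Jacobian has a negative entry, and (1) gives $(1)\Rightarrow(-\gamma)$ for some $\gamma>0$. By iteration and shrinking, it now suffices to reach one $c$ with $|c|>1$.

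The hypothesis for $p=1$ gives a Jacobian column of $\ell_1$ norm greater than 1. If it has only one nonzero entry, we are done. Otherwise it turns one nonzero difference into two. By repeated splitting, negation and shrinking,
$$\text{for every vector }w\text{ there is }\theta>0\text{ with }(1)\Rightarrow\theta w.\tag{2}$$

Call a pair $(u,v)$ of nonempty lists of positive numbers a *reaction* if $(u,-u)\Rightarrow(v,-v)$. Reactions are preserved by scaling, by concatenation, by increasing entries of $u$, and by decreasing entries of $v$. Applying (1) to $z$ and $-z$ shows that the nonzero absolute values of the entries of $z$ and of $\theta Az$ form a reaction.

A pair *gains at* $p\in[0,\infty)$ if $\sum_jv_j^p>\sum_iu_i^p$. It gains at ∞ if $\max v>\max u$. At every $p\in[1,\infty]$ some reaction gains, by hypothesis. The column above gives a reaction that gains at every $p\in[0,1]$.

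For a reaction $(u,v)$ and $\lambda>1$, the set of $p$ at which $(\lambda u,\lambda^{-2}v)$ gains is open in $[0,\infty]$, and it grows as λ decreases. These sets cover $[0,\infty]$. By compactness, finitely many reactions and a single λ suffice. In each of these reactions, round the entries of $u$ up and those of $v$ down to integer powers of λ, and then divide $v$ by λ. We obtain pairs $(u^i,v^i)$, $1\le i\le r$, with two properties:

* each $(u^i,\lambda v^i)$ is a reaction;
* at every $p\in[0,\infty]$, some $(u^i,v^i)$ gains.

Add the pair $u^0=(\lambda)$, $v^0=(1)$, which also has the first property.

Encode a list by a Laurent polynomial, with a term $t^j$ for each entry $\lambda^j$. Let $U_i$ and $V_i$ encode $u^i$ and $v^i$, and put $h_i=V_i-U_i$, omitting any $h_i$ that is zero. The gain at $p$ makes some $h_i$ positive at $t=\lambda^p$, which covers $t\ge1$. The gain at ∞ gives a positive highest coefficient. Finally, $h_0=1-t$ covers $t<1$ and the lowest coefficient. So Lemma 5.3 applies.

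Let $u$ and $v$ be the lists encoded by $\sum_iq_iU_i$ and $\sum_iq_iV_i$. Then $(u,\lambda v)$ is a concatenation of scaled reactions, and $v$ contains $u$ as a sublist. So $w=(u,-u)$ satisfies $w\Rightarrow\lambda w$. By (2), $(1)\Rightarrow\theta\lambda^mw$ for every $m$. Take $m$ large and keep one output. □

### 5.3 PPAD Hardness

*Proof of Theorem 5.1.* Suppose that none of the three cases holds. By Lemma 5.4, there is a rational $\sigma\in(0,\frac12]$ such that $(\delta)\rightsquigarrow(2\delta)$ and $(\delta)\rightsquigarrow(-\delta)$ whenever $|\delta|\le\sigma$. By shrinking, doubling and negating, any nonzero difference yields any difference of absolute value at most σ.

Clipping and shifting at both ends now gives *switches*. For any reals $x<y$ and any $u,v\in[0,1]$ with $|u-v|\le\sigma$, some circuit equals $u$ on $(-\infty,x]$, equals $v$ on $[y,\infty)$, and always lies between $u$ and $v$. We build a Boolean pair with $(a,s,t,b)=(0,\sigma/3,2\sigma/3,\sigma)$.

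**NAND.** Some output of some gate depends on two inputs. By Lemma 4.2 it has a corner, which we shrink to have sides at most σ. Attach three switches exactly as in Section 4.3.

**PURIFY.** Some gate is not $\ell_0$-nonexpansive. By the triangle inequality, it has an axis-parallel segment whose endpoints have images differing in two outputs. Using a node of size σ, we may assume that the segment has length at most σ. If Γ splits locally, size 1 already provides such a segment.

Feed the node from a switch that stays on the segment and sends $[0,s]$ to its first endpoint and $[t,1]$ to its second. Along the segment, the two outputs trace a Lipschitz curve in the plane, which is compact and has area zero. So the curve misses some nondegenerate rectangle $K_1\times K_2$ in which each $K_j$ lies strictly between the initial and final values of output $j$.

Pass output $j$ through a switch across $K_j$ that sends its initial value to 0 and its final value to σ. For every input, some output $j$ lies outside $K_j$, and so becomes 0 or σ.

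The proof of Theorem 3.2 now applies to these circuits. It needs no copying, since each variable of PURE-CIRCUIT is an input of exactly one gate. □

## 6 Fractional Stable Matching

We use a version with finitely many worker types of the large-market model of Che, Kim and Kojima [5]. A type $w$ has a rational mass $m_w\in[0,1]$ and a ranked list of firms. A firm $f$ listed by $k$ types has a *choice function* $C_f:[0,1]^k\to[0,1]^k$ with $C_f(y)\le y$. Its *rejection function* is $R_f(y)=y-C_f(y)$.

A *matching* assigns masses $\mu_{wf}\ge0$ to the firms on each list, with $\sum_f\mu_{wf}\le m_w$. The mass $a_{wf}$ *available* to $f$ is $m_w$ minus the mass assigned to firms that $w$ prefers to $f$. The matching is *ε-stable* if $\|\mu_f-C_f(a_f)\|_\infty\le\varepsilon$ for every firm.

A *responsive* firm hires types in order of preference up to a rational quota. Its rejection function is monotone. It is also $\ell_1$-nonexpansive, because total hiring never falls when availability rises. With two types and quota $q$, it rejects
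$$[\,y_1+y_2-q\,]_{[0,y_2]}\tag{3}$$
of the less preferred type.

Let $\mathcal C$ be a finite set of Lipschitz, efficiently computable choice functions.

> ε-MATCHING($\mathcal C$): Given a market in which each firm is responsive or has its choice function in $\mathcal C$, find an ε-stable matching.

Monotone rejection is the classical substitutes condition [16]. The next theorem shows that there is exactly one other maximal tractable class, unless **PPAD** is in **FP**.

**Theorem 6.1.** ε-MATCHING($\mathcal C$) *has an FPTAS if the rejection functions of $\mathcal C$ are all monotone or all $\ell_1$-nonexpansive. Otherwise it is* **PPAD**-*complete for some $\varepsilon>0$, even when each worker type lists at most three firms.*

*Proof.* **From markets to fixed points.** Take a variable $y_{wf}$ for each of the $n$ list entries. Put $F_{wf}(y)=m_w$ if $f$ is first on the list of $w$, and $F_{wf}(y)=R_{f'}(y_{f'})_w$ if $f'$ immediately precedes $f$. The map $F$ inherits monotonicity or $\ell_1$-nonexpansiveness from the rejection functions.

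Given an η-approximate fixed point $y$, compute nonnegative estimates of the values $C_f(y_f)$ within η. Going down each list, assign to each firm the smaller of its estimate and the mass still available. The difference $|a_{wf}-y_{wf}|$ grows by at most $2\eta$ per entry. Since choice functions are Lipschitz, the matching is $\mathrm{poly}(n)\,\eta$-stable. This gives membership in **PPAD** and, by Lemma 5.2, the FPTAS.

**From networks to markets.** Suppose that neither condition holds. Let Γ consist of the rejection functions of $\mathcal C$, the identity (a responsive firm with quota 0), and the rejection function of a responsive firm with two types and quota $\frac12$.

By (3), the last gate has an output with gradient $(1,1)$ on an open set. So it is neither unary nor $\ell_p$-nonexpansive for any $p>1$. When $y_2=1$, moving $y_1$ across $\frac12$ changes both of its outputs. So it is not $\ell_0$-nonexpansive, and Γ splits locally. By Theorem 5.1, networks over Γ with nodes of size 1 are hard at constant accuracy.

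Turn each node of such a network into a firm. For each wire $e$, create a type $t_e$ that takes the position of the head port of $e$ at its firm. If $e$ has no tail, the mass of $t_e$ is the constant carried by $e$. Otherwise let $e$ have interval $[\alpha,\beta]$ and offset $d$. Give $t_e$ mass 1, and create a type $w_e$ of mass $\beta-\alpha$ and two responsive firms:

* $A_e$ has quota $\max(0,\beta-d)$. It prefers the type rejected at the tail port of $e$ to $w_e$.
* $B_e$ has quota $1-\alpha$. It prefers $w_e$ to $t_e$.

The list of $w_e$ is $(A_e,B_e)$. If $e$ enters input $i$ of node $f$ and $e'$ leaves output $i$ of $f$, the list of $t_e$ is $(B_e,f,A_{e'})$. Entries that do not exist are omitted.

By (3), when mass $y$ arrives from the tail of $e$, firm $A_e$ rejects $[y+d-\alpha]_{[0,\beta-\alpha]}$ of $w_e$. Firm $B_e$ then rejects $[y+d]_{[\alpha,\beta]}$ of $t_e$.

Given an ε-stable matching, let $x_e$ be the mass of $t_e$ left after $B_e$, or its whole mass if $e$ has no tail. The tail firm, $A_e$ and $B_e$ each contribute an error of at most ε. So $x$ is a $3\varepsilon$-approximate solution of the network. □

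For example, firms that hire two types in equal amounts have $\ell_1$-nonexpansive rejections, so they keep the market tractable although the two types are complements. Firms that hire two types in the ratio $2:1$, or three types in equal amounts, make it **PPAD**-complete.

## References

[1] G. Aubrun, I. Nechita. The multiplicative property characterizes $\ell_p$ and $L_p$ norms. arXiv:1102.2618.

[2] Y. Babichenko, C. Papadimitriou, A. Rubinstein. Can almost everybody be almost happy? ITCS 2016.

[3] A. Bulatov. Complexity of conservative constraint satisfaction problems. ACM Trans. Comput. Logic, 2011.

[4] A. Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS 2017.

[5] Y.-K. Che, J. Kim, F. Kojima. Stable matching in large economies. Econometrica, 2019.

[6] X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. J. ACM, 2009.

[7] X. Chen, D. Paparas, M. Yannakakis. The complexity of non-monotone markets. J. ACM, 2017.

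[8] G. Csáji. Finding integral stable matchings is PPAD-complete: unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

[9] C. Daskalakis, P. Goldberg, C. Papadimitriou. The complexity of computing a Nash equilibrium. SIAM J. Comput., 2009.

[10] A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. J. ACM, 2024. arXiv:2209.15149.

[11] A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD. arXiv:2604.27276.

[12] M. Einsiedler, R. Mouat, S. Tuncel. When does a submodule of $(\mathbb R[x_1,\dots,x_k])^n$ contain a positive element? Monatsh. Math., 2003.

[13] K. Etessami, M. Yannakakis. On the complexity of Nash equilibria and other fixed points. SIAM J. Comput., 2010.

[14] T. Feder. Stable networks and product graphs. Mem. Amer. Math. Soc., 1995.

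[15] A. Filos-Ratsikas, Y. Giannakopoulos, A. Hollender, P. Lazos, D. Poças. On the complexity of equilibrium computation in first-price auctions. arXiv:2103.03238.

[16] J. Hatfield, P. Milgrom. Matching with contracts. Amer. Econ. Rev., 2005.

[17] P. Kanellopoulos, T. Melissourgos. Tight inapproximability for generalized circuits. arXiv:2610.26772.

[18] S. Kintali, L. Poplawski, R. Rajaraman, R. Sundaram, S.-H. Teng. Reducibility among fractional stability problems. FOCS 2009.

[19] J.-L. Krivine. Sous-espaces de dimension finie des espaces de Banach réticulés. Ann. of Math., 1976.

[20] E. Mayr, A. Subramanian. The complexity of circuit value and network stability. J. Comput. Syst. Sci., 1992.

[21] OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, github.com/openai/math, September 2026.

[22] C. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. J. Comput. Syst. Sci., 1994.

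[23] I. Rosenberg. Über die funktionale Vollständigkeit in den mehrwertigen Logiken. Rozpravy Československé Akad. Věd, 1970.

[24] A. Rubinstein. Inapproximability of Nash equilibrium. SIAM J. Comput., 2018.

[25] T. Schaefer. The complexity of satisfiability problems. STOC 1978.

[26] D. Zhuk. A proof of the CSP dichotomy conjecture. J. ACM, 2020.
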